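\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The mixed Bohr radius beyond the leading term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohr radius, power series, random polynomials, Gaussian moments}
\subjclass[2020]{32A05 (primary), 46G25, 60G15 (secondary)}

\begin{abstract}
Galicer, Mansilla and Muro determined the mixed Bohr radius $K=K(B_{\ell_p^n},B_{\ell_q^n})$ up to multiplicative constants. For $1<p<2$ and every $q>1$ we prove that
\[
K=\kappa_p\,\frac{(\log n+O(1))^{1-1/p}}{n^{1-1/q}},
\]
with an explicit $\kappa_p$. For $2\le p<\infty$ and $\sigma=\frac12+\frac1p-\frac1q$, we prove that $n^{2\sigma}K^2=\log n+O(\log\log\log n)$ if $\sigma>0$, and that $K=\frac13$ if $\sigma\le0$. We also describe the transition between these two regimes: $K=(1+o(1))\min\{\frac13,n^{-\sigma}\sqrt{\log n}\}$, uniformly in $2\le p\le\infty$ and $1\le q\le\infty$.
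\end{abstract}

\maketitle

\section{Introduction}

Bohr's work on the convergence of Dirichlet series \cite{Bohr13} led him to compare a bounded power series with the sum of the moduli of its terms. In one variable the answer, due in its final form to M. Riesz, Schur and Wiener, is recorded in \cite{Bohr14}: if $|\sum a_kz^k|\le1$ on the unit disk, then $\sum|a_k|3^{-k}\le1$, and $\frac13$ cannot be replaced by a larger number.

The question in several variables was taken up by Dineen and Timoney \cite{DT}, Boas and Khavinson \cite{BK}, Aizenberg \cite{Aiz} and Boas \cite{Boas}. The order of the Bohr radius $K(B_{\ell_p^n})$ of the unit ball of $\ell_p^n$ is $(\log n/n)^{1-1/\min\{p,2\}}$. This was proved by Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS} for the polydisk, and by Defant and Frerick \cite{DF} in general. More is known for the polydisk. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} showed that the leading constant is $1$, and Pellegrino and Teixeira \cite{PT} recently obtained $nK(B_{\ell_\infty^n})^2=\log n+O(\log\log n)$. Both results rest on the Bohnenblust--Hille inequality.

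Galicer, Mansilla and Muro \cite{GMM} allowed two different balls. The \emph{mixed Bohr radius} $K_n(p,q)=K(B_{\ell_p^n},B_{\ell_q^n})$ is the largest $r\ge0$ such that
\[
\sup_{\|z\|_q\le r}\sum_\alpha|a_\alpha z^\alpha|\le\sup_{\|z\|_p\le1}|f(z)|
\]
for all entire functions $f=\sum_\alpha a_\alpha z^\alpha$ on $\CC^n$. Put
\[
\theta=1-\frac1{\min\{p,2\}},\qquad
\sigma=\sigma(p,q)=\theta+\frac1p-\frac1q=
\begin{cases}1-\frac1q&\text{if }p\le2,\\[2pt] \frac12+\frac1p-\frac1q&\text{if }p\ge2.\end{cases}
\]
With $\sim$ denoting equivalence up to constants that depend on $p$ and $q$, their result reads as follows.

\begin{theorem}[\cite{GMM}]\label{gmm}
Let $1\le p,q\le\infty$. Then $K_n(p,q)\sim1$ if $\sigma\le0$, and $K_n(p,q)\sim(\log n)^\theta n^{-\sigma}$ if $\sigma>0$.
\end{theorem}

Orders of growth have since been studied for vector-valued mixed radii \cite{AB} and for restricted sets of monomials \cite{DGM}. Our purpose is to sharpen Theorem~\ref{gmm} itself. For all $1<p<\infty$ and all $q$ with $\sigma>0$ we find the leading constant, and we show that the next term one would expect, of relative size $\log\log n/\log n$, is absent.

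For $1<p<2$ let $t_p$ be the unique solution in $(0,1)$ of $1-t=e^{-2t/p}$, and put
\[
\kappa_p=t_p^{\frac1p-\frac12}\sqrt{1-t_p}.
\]
For instance, $\kappa_{3/2}\approx0.648$. For $p\ge2$ put $\kappa_p=1$.

\begin{theorem}\label{main}
Let $1\le p,q\le\infty$. There is $C=C(p,q)$ with the following properties.
\begin{itemize}
\item[(I)] If $p\ge2$ and $\sigma\le0$, then $K_n(p,q)=\frac13$ for every $n$.
\item[(II)] If $2\le p<\infty$ and $\sigma>0$, then for all large $n$
\[
\frac{\sqrt{\log n-C}}{n^{\frac12+\frac1p-\frac1q}}\le K_n(p,q)\le\frac{\sqrt{\log n+\log\log\log n+C}}{n^{\frac12+\frac1p-\frac1q}}.
\]
For $p=\infty$ the same holds with $C\log\log n$ in place of $C$ on the left.
\item[(III)] If $1<p<2$ and $q>1$, then for all large $n$
\[
\kappa_p\frac{(\log n-C)^{1-\frac1p}}{n^{1-\frac1q}}\le K_n(p,q)\le\kappa_p\frac{(\log n+C)^{1-\frac1p}}{n^{1-\frac1q}}.
\]
\item[(IV)] If $p=1$, then $n^{1-\frac1q}K_n(1,q)$ converges to $K_*:=\inf_dK(B_{\ell_1^d})$.
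\end{itemize}
\end{theorem}

The formulas in (I) and (II) do not match as $\sigma\to0$, and neither do those of Theorem~\ref{gmm}. Our second result lets $p$ and $q$ vary with $n$. It locates the transition at $n^\sigma=(3+o(1))\sqrt{\log n}$.

\begin{theorem}\label{uniform}
As $n\to\infty$, uniformly in $2\le p\le\infty$ and $1\le q\le\infty$,
\[
K_n(p,q)=(1+o(1))\min\Big\{\frac13,\ \frac{\sqrt{\log n}}{n^{\frac12+\frac1p-\frac1q}}\Big\}.
\]
\end{theorem}

Some questions are not settled here. We do not know whether the term $\log\log\log n$ in (II) is needed; it comes from the factor $\sqrt{\log m}$ in the supremum of a random polynomial of degree $m$. We do not compute $K_*$, for which Aizenberg \cite{Aiz} proved $\frac1{3e^{1/3}}\le K_*\le\frac13$. For $q=1$ and $p<2$ we add nothing to the evident bounds $K_*\le K_n(p,1)\le\frac13$.

Parts (I) and (IV) are elementary. Theorem~\ref{uniform} and the case $p=\infty$ of (II) use the estimates of \cite{BPS} and \cite{PT}, respectively; the preprint \cite{PT} is used nowhere else. The main work lies in (III) and in (II) for finite $p$. There the relevant degrees are $m=\log n+O(\sqrt{\log n})$. We cannot afford to lose any power of $m$, so these degrees have to be treated together.

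As in \cite{Boas,Bay,GMM}, the upper bounds come from random polynomials, but ours are not homogeneous. For the lower bounds we single out one variable in each monomial, an idea taken from \cite{DF,BDS}, and so reduce matters to the gradient of the function. Theorem~\ref{gmm} is an ingredient of this reduction. For $p<2$ we evaluate the gradient at a random point with about $m/t_p$ nonzero coordinates. For $p\ge2$ we use its tangential part, together with a comparison of Gaussian moments whose constant does not grow with the degree (Lemma~\ref{moments}).

Section~\ref{prelim} contains notation and auxiliary results. The upper bounds are proved in Section~\ref{upper} and the lower bounds in Section~\ref{lower}.

\section{Preliminaries}\label{prelim}

Throughout, $L=\log n$, and $n$ is large except in part (I). We write $a\ll b$ if $a\le Cb$, and $a\sim b$ if $a\ll b\ll a$. Unless we say otherwise, constants depend only on $p$ and $q$. The conjugate exponent of $p$ is $p'$. Products and powers of vectors are taken coordinatewise, $\langle a,b\rangle=\sum a_ib_i$, and $z_S=\prod_{i\in S}z_i$. The elementary symmetric polynomials are $e_s(z)=\sum_{|S|=s}z_S$.

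For $f=\sum_\alpha a_\alpha(f)z^\alpha$ and $x\in[0,\infty)^n$ put
\[
M_f(x)=\sum_\alpha|a_\alpha(f)|x^\alpha,\qquad\|f\|_{(p)}=\sup_{\|z\|_p<1}|f(z)|.
\]
Let $\mathcal S_p$ be the set of holomorphic functions $g$ on the open unit ball of $\ell_p^n$ with $g(0)=0$ and $\|g\|_{(p)}\le1$. Taking Fej\'er means, we see that the inequality defining $K_n(p,q)$ holds for these functions too. Let $\chi_m(p,q)$ be the supremum of $M_P(x)$ over $\|x\|_q\le1$ and over $m$-homogeneous polynomials $P$ on $\CC^n$ with $\|P\|_{(p)}\le1$.

\begin{lemma}\label{criteria}
Each of the following conditions implies $K_n(p,q)\ge r$.
\begin{itemize}
\item[(a)] $\sum_{m\ge1}\chi_m(p,q)r^m\le\frac12$.
\item[(b)] $M_g(x)\le\frac13$ whenever $g\in\mathcal S_p$ and $\|x\|_q\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|f\|_{(p)}\le1$ and $\|x\|_q\le r$. We may assume that $a=f(0)\in[0,1)$. It suffices to show that $M_f(x)\le a+\frac12(1-a^2)$. Under (a), this follows from Wiener's inequality, by which the homogeneous parts of $f$ of positive degree have norm at most $1-a^2$ (see \cite{BK,GMM}). Under (b), take $g=(f-a)/(1-af)\in\mathcal S_p$. Then $f=a+(1-a^2)\sum_{k\ge1}(-a)^{k-1}g^k$, and $M_{g^k}(x)\le3^{-k}$.
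\end{proof}

The constant $\kappa_p$ arises from an extremal problem for $e_s$. For $1<p<2$ and integers $s,l\ge0$ define
\[
E_s=(s+1)^{\frac1p-\frac12}\,\frac{\kappa_p^{2s}}{s!^{2/p}},\qquad\nu_l=\Big\lceil\frac{(l+1)^2}{t_p}\Big\rceil.
\]
We shall use the identity
\begin{equation}\label{identity}
\frac{X^{2s}}{s!^2E_s}=(s+1)^{\frac12-\frac1p}\Big(\frac{u^s}{s!}\Big)^{2/p'}\qquad\text{for }X=\kappa_pu^{1/p'}.
\end{equation}

\begin{lemma}\label{symmetric}
Let $1<p<2$.
\begin{itemize}
\item[(a)] $e_s(|z|^2)\ll E_s\|z\|_p^{2s}$ for all $s\ge0$ and $z\in\CC^n$.
\item[(b)] $\binom{\nu_l}{s}\nu_l^{-2s/p}\gg E_s$ whenever $l^2\le s<(l+1)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Put $W(t)=t^{\frac1p-\frac12}(1-t)^{-\frac{1-t}{2t}}$, with $W(1)=1$. Since
\[
2t(\log W)'(t)=\frac2p+\frac{\log(1-t)}t,
\]
$W$ increases strictly on $(0,t_p]$ and decreases strictly on $[t_p,1]$. Moreover $W(t_p)=e^{1/p}\kappa_p$, so Stirling's formula gives $E_s\sim s^{-1/2}s^{-2s/p}W(t_p)^{2s}$. For $k\ge s$ and $t=s/k$,
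\[
\binom ksk^{-2s/p}=\Big[\binom kst^s(1-t)^{k-s}\Big]s^{-2s/p}W(t)^{2s}.
\]
If $t\le(1+t_p)/2$, the bracket is $\sim s^{-1/2}$. For larger $t$ it is at most $1$, and $W(t)/W(t_p)$ stays below a constant smaller than $1$. Hence
\begin{equation}\label{flat}
\binom ksk^{-2s/p}\ll E_s\qquad(k\ge s).
\end{equation}
In (b) we have $t=s/\nu_l\in[t_p/5,t_p]$ and $t_p-t\ll s^{-1/2}$. As $(\log W)'(t_p)=0$, it follows that $W(t)^{2s}\gg W(t_p)^{2s}$. This proves (b).

For (a), let $n\ge s$ and $a=2/p>1$. Let $v$ maximize $e_s(v^a)$ on the simplex $\{v_i\ge0,\ \sum v_i=1\}$. By \eqref{flat} it is enough to show that the nonzero coordinates of $v$ are equal. Suppose that $v_1=b+d$ and $v_2=b-d$ with $0<d<b$. As a function of $d$ alone, $e_s(v^a)$ is
\[
\varphi(d)=A_0+A_1(v_1^a+v_2^a)+A_2(v_1v_2)^a,\qquad A_i=e_{s-i}(v_3^a,\dots,v_n^a),
\]
where $e_{-1}=0$. We compute
\[
\varphi'(d)=2ad(v_1v_2)^{a-1}\Big[A_1\frac{a-1}{2d}\int_{b-d}^{b+d}\tau^{-a}\,d\tau-A_2\Big].
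\]
If $A_1>0$, the bracket is strictly increasing in $d$, because $\tau^{-a}$ is strictly convex. If $A_1=0$, then $A_0=0$, so $A_2>0$ and $\varphi'<0$. In neither case does $\varphi$ have a local maximum in $(0,b)$, a contradiction.
\end{proof}

We finish with three quoted tools. The first is Gaussian concentration \cite{Led}. If $F$ is a $V$-Lipschitz function of independent standard real Gaussian variables, then
\begin{equation}\label{conc}
\PP(F>\EE F+tV)\le e^{-t^2/2}\qquad(t>0).
\end{equation}
In particular, a complex linear combination $Y$ of such variables with $\EE|Y|^2\le V^2$ satisfies $\PP(|Y|>(1+t)V)\le e^{-t^2/2}$.

The second is the Bou\'e--Dupuis formula \cite{BD}, in the form of \cite[Theorem 9]{Leh}. Let $G$ be the value at time $1$ of a Brownian motion in $\CC^n$, normalized by $\EE|G_i|^2=1$. For measurable $\psi:\CC^n\to[0,\infty)$,
\begin{equation}\label{BDformula}
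\log\EE e^{\psi(G)}=\sup_b\ \EE\Big[\psi\Big(G+\int_0^1b_t\,dt\Big)-\int_0^1\|b_t\|_2^2\,dt\Big].
\end{equation}
Here $b$ ranges over the progressively measurable $\CC^n$-valued processes with $\EE\int_0^1\|b_t\|_2^2\,dt<\infty$.

The third concerns the Bohnenblust--Hille constants. Let $D_m$ be the least constant such that $\|(a_\alpha(P))_\alpha\|_{\frac{2m}{m+1}}\le D_m\|P\|_{(\infty)}$ for all $m$-homogeneous $P$ in any number of variables. Then $D_m^{1/m}\to1$ by \cite{BPS}, and $D_m\le Cm^C$ for an absolute $C$ by \cite[Theorem A]{PT}.

\section{Upper bounds}\label{upper}

Functions of one variable show that $K_n(p,q)\le\frac13$ in all cases. This is the upper bound in (I).

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}\,(IV)]
Let $r>K_*$. There are $d$, an entire $f$ on $\CC^d$ and $x\in[0,\infty)^d$ with $\|x\|_1\le r$ and $M_f(x)>\|f\|_{(1)}$. Choose disjoint sets $J_1,\dots,J_d\subset\{1,\dots,n\}$ with $|J_l|=\lfloor nx_l/r\rfloor$, and put $F(z)=f(\sum_{i\in J_1}z_i,\dots,\sum_{i\in J_d}z_i)$. Then $\|F\|_{(1)}\le\|f\|_{(1)}$. No cancellation occurs in the expansion of $F$, so
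\[
M_F(r/n,\dots,r/n)=M_f(r|J_1|/n,\dots,r|J_d|/n)\longrightarrow M_f(x).
\]
Thus $K_n(1,q)\le rn^{\frac1q-1}$ for large $n$.
\end{proof}

For the other cases let $u\in[L,2L]$, and let $I$ be the set of integers in $[u,u+\sqrt u]$. By Stirling's formula,
\begin{equation}\label{window}
|I|\sim\sqrt u,\qquad u^s/s!\sim e^u/\sqrt u\quad(s\in I).
\end{equation}
We consider polynomials
\[
f(z)=\sum_{1\le m\le3L}c_m\sum_{|S|=m}\xi_Sz_S,
\]
where $c_m\ge0$ and the $\xi_S$ are independent standard real Gaussian variables. By Chebyshev's inequality, with probability $1-o(1)$ we have $\sum_{|S|=m}|\xi_S|\ge\frac12\binom nm$ for all these $m$. In that event,
\begin{equation}\label{majorant}
M_f(X/n,\dots,X/n)\ge\frac14\sum_mc_m\frac{X^m}{m!}\qquad(X>0).
\end{equation}
If the left side exceeds $\|f\|_{(p)}$, then $K_n(p,q)\le Xn^{\frac1q-1}$.

A polynomial $f$ of degree at most $d$ is bounded by $e\|f\|_{(p)}$ on $(1+\frac1d)B_{\ell_p^n}$. By Cauchy's estimate it is $ed\|f\|_{(p)}$-Lipschitz on $B_{\ell_p^n}$. Therefore $\|f\|_{(p)}\le2\max_{\mathcal N}|f|$ for every $\frac1{2ed}$-net $\mathcal N$ of this ball.

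\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}\,(II) and Theorem~\ref{uniform}]
All constants in this proof are absolute. Take $c_m=\sqrt{m!}$ for $m\in I$, and $c_m=0$ otherwise. For $\|z\|_2\le1$,
\[
\EE|f(z)|^2=\sum_{m\in I}m!\,e_m(|z|^2)\le|I|.
\]
We may choose the net with at most $(CL)^{2n}$ points. So \eqref{conc} gives $\|f\|_{(2)}\ll\sqrt{|I|\,n\log L}$ with probability $1-o(1)$. For $X=\sqrt u$, the right side of \eqref{majorant} is $\gg|I|^{1/2}e^{u/2}$ by \eqref{window}. It exceeds $\|f\|_{(2)}$ if $u=L+\log\log L+C$ with $C$ large. Finally, $B_{\ell_p^n}\subset n^{\frac12-\frac1p}B_{\ell_2^n}$ for $p\ge2$, and hence
\[
K_n(p,q)\le n^{\frac12-\frac1p}K_n(2,q)\le\sqrt u\,n^{-\sigma}.\qedhere
\]
\end{proof}

For $p<2$ the norm of $f$ is governed by the monomials that contain exactly one small coordinate. No factor $\log L$ appears.

\begin{lemma}\label{random}
Let $1<p<2$. Take $c_{s+1}=E_s^{-1/2}$ for $s\in I$, and all other $c_m$ equal to $0$. With probability $1-o(1)$,
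\[
\|f\|_{(p)}\ll L^{-1/p}|I|^{1/2}n^{1/p'}.
\]
\end{lemma}

\begin{proof}
We use the $\frac2n$-net $\mathcal N=B_{\ell_p^n}\cap n^{-2}(\mathbb Z+i\mathbb Z)^n$. Put $k_l=2^l\lceil n^{1/p'}\rceil$. For $z\in\mathcal N$, let $z^{(l)}$ retain the $\min\{k_l,n\}$ coordinates of largest modulus, with ties broken by the index, and vanish elsewhere. The vector $z^{(l)}$ takes at most $n^{6k_l}$ values and determines $z^{(0)},\dots,z^{(l-1)}$. Also
\begin{equation}\label{tail}
\|z-z^{(l)}\|_2^2\le\|z-z^{(l)}\|_\infty^{2-p}\le k_l^{1-2/p}.
\end{equation}
With $w=z^{(0)}$ and $y=z-w$, write
\begin{gather*}
f(z)=f(w)+\langle\nabla f(w),y\rangle+\sum_{l:\,k_l<n}\Delta_l,\\
\Delta_l=f(z^{(l+1)})-f(z^{(l)})-\langle\nabla f(w),z^{(l+1)}-z^{(l)}\rangle.
\end{gather*}

The increment $\Delta_l$ is the sum of $c_{|S|}\xi_Sz_S$ over those $S\subset\supp z^{(l+1)}$ that have at least one element outside $\supp z^{(l)}$ and at least two outside $\supp w$. We have $E_{s+1}\ll E_s$ and $E_{s-1}\ll L^2E_s$ for $s\in I$. So Lemma~\ref{symmetric}(a) and \eqref{tail} give $\EE|f(w)|^2\ll L$ and
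\[
\EE|\Delta_l|^2\le\|z-z^{(l)}\|_2^2\,\|y\|_2^2\sum_{s\in I}\frac{e_{s-1}(|z|^2)}{E_s}\ll L^3(k_lk_0)^{1-2/p}.
\]
Apply \eqref{conc} with $t=C\sqrt{k_lL}$, and take a union bound over the values of $w$ and of each $z^{(l+1)}$. With probability $1-o(1)$, for all $z\in\mathcal N$,
\[
|f(w)|+\sum_l|\Delta_l|\ll Lk_0^{1/2}+L^2k_0^{\frac12-\frac1p}\sum_{k_l<n}k_l^{1/p'}\ll n^{1/p'-c},
\]
where $c=c(p)>0$. These terms are negligible.

Now fix $w$. The variables $\partial_jf(w)$, $j\notin\supp w$, are linear combinations of disjoint families of the $\xi_S$. Each has second moment
\[
V^2=\sum_{s\in I}e_s(|w|^2)/E_s\ll|I|\,\|w\|_p^{2u}.
\]
The $\ell_{p'}$-norm of the vector they form has mean $\ll Vn^{1/p'}$. Since $p'>2$, it is a $V$-Lipschitz function of $(\xi_S)$. By \eqref{conc}, it exceeds $CVn^{1/p'}$ with probability at most $\exp(-n^{2/p'})$. There are only $\exp(O(Ln^{1/p'}))$ values of $w$. So with probability $1-o(1)$, for all $z\in\mathcal N$,
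\[
|\langle\nabla f(w),y\rangle|\ll|I|^{1/2}n^{1/p'}\|w\|_p^u\|y\|_p\le|I|^{1/2}n^{1/p'}u^{-1/p}.
\]
The last step uses $\|w\|_p^p+\|y\|_p^p\le1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}\,(III)]
Take $f$ as in Lemma~\ref{random} and $X=\kappa_pu^{1/p'}$. By \eqref{identity} and \eqref{window}, the sum in \eqref{majorant} is
\[
\sum_{s\in I}\frac X{s+1}\cdot\frac{X^s}{s!\sqrt{E_s}}\gg L^{-1/p}|I|\,u^{-1/4}e^{u/p'}\gg L^{-1/p}|I|^{1/2}e^{u/p'}.
\]
Thus $M_f(X/n,\dots,X/n)\gg(e^u/n)^{1/p'}\|f\|_{(p)}$ for some realization of $f$. Choosing $u=L+C$ with $C$ large gives $K_n(p,q)\le Xn^{\frac1q-1}$.
\end{proof}

\section{Lower bounds}\label{lower}

We first dispose of (I) and (IV). Then we give a reduction common to all $1<p<\infty$, and treat $p<2$ and $p\ge2$ in turn. The polydisk and Theorem~\ref{uniform} come last.

\subsection{The case $p=1$ and the case $p\ge2$, $\sigma\le0$}

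Since $\|x\|_1\le n^{1-1/q}\|x\|_q$, we have $n^{1-1/q}K_n(1,q)\ge K_n(1,1)\ge K_*$. This completes (IV).

Let $q\le p<\infty$ and $\frac1b=\frac1q-\frac1p$. As in \cite{GMM}, factor a nonnegative $x\in B_{\ell_q^n}$ as $x=vy$, with $v=x^{q/p}\in B_{\ell_p^n}$ and $y\in B_{\ell_b^n}$. Passing from $P$ to $z\mapsto P(vz)$, we get
\begin{equation}\label{transfer}
\chi_m(p,q)\le\chi_m(\infty,b).
\end{equation}
This is trivial for $p=\infty$. Note that $\sigma(\infty,b)=\sigma(p,q)$ when $p\ge2$.

In case (I) we have $b\le2$. The Cauchy--Schwarz inequality and Parseval's identity, used as in \cite{Bohr13}, give $M_P(y)\le\|P\|_{(\infty)}\|y\|_2^m$ for $m$-homogeneous $P$. Hence $\chi_m(p,q)\le1$ for all $m$, and Lemma~\ref{criteria}(a) yields $K_n(p,q)\ge\frac13$.

\subsection{Reduction to the gradient}\label{reduction}

Fix $1<p<\infty$ and $q$ with $\sigma>0$. Put
\[
\frac1{q_0}=\theta+\frac1p,\qquad u\in[L/2,L],\qquad X=\kappa_pu^\theta,\qquad r=Xn^{-\sigma}.
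\]
Let $g\in\mathcal S_p$ and $\|x\|_q\le r$. To bound $M_g(x)$ we may assume, by approximation, that all $x_i>0$. H\"older's inequality gives $\|x\|_{q_0}\le X$. Adding a suitable common amount to the numbers $(x_i/X)^{q_0}$, we obtain a probability vector $\mu$ with
\begin{equation}\label{mu}
x_i\le X\mu_i^{1/q_0},\qquad0<\mu_i\le2n^{-\sigma q_0}.
\end{equation}
In particular $L^k\|\mu\|_\infty\to0$ for every fixed $k$. All estimates below are uniform in $u$, $g$ and $x$.

\begin{lemma}\label{gradient}
There are constants $A$ and $T$ such that $M_g(x)\le\frac16+2TXn^{-1/q_0}\,\Sigma$, where
\[
\Sigma=\sum_{j=1}^n\ \sum_{|\beta|<AL}\frac{|a_\beta(\partial_jg)|}{|\beta|+1}\,X^{|\beta|}\mu^{\beta/q_0}.
\]
\end{lemma}

\begin{proof}
Write $a_\alpha=a_\alpha(g)$. We first show that
\begin{equation}\label{crude}
M_g(2x)\le n^C.
\end{equation}
Let $p\ge2$. Parseval's identity gives $\sum|a_\alpha|^2\mu^{2\alpha/p}\le1$. By the Cauchy--Schwarz inequality, $M_g(2x)\le\prod_i(1-4u\mu_i)^{-1/2}\le e^{4u}$.

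Let $p<2$. Cauchy's estimate gives $|a_\alpha|\le(m^m/\alpha^\alpha)^{1/p}\le e^m(m!/\alpha!)^{1/p}$ for $|\alpha|=m$. Following \cite{GMMS}, write $\alpha=\mathbf 1_S+2\beta$, and put $s=|S|$, $t=|\beta|$. Then $m!/\alpha!\le3^ms!\,(t!/\beta!)^2$. Moreover $e_s(x)\le X^s/s!$, and $\sum_{|\beta|=t}(t!/\beta!)^{2/p}x^{2\beta}\le\|x\|_p^{2t}$ because $2/p\ge1$. Therefore
\[
M_g(2x)\le\sum_{s\ge0}\frac{(6eX)^s}{s!^{1/p'}}\ \sum_{t\ge0}(6e\|x\|_p)^{2t}.
\]
The first sum is at most $2\exp((12eX)^{p'})\le n^C$. The second is at most $2$, as $\|x\|_p^p\le Xr^{p-1}\to0$. This proves \eqref{crude}. For large $A$, the monomials of degree above $AL$ thus contribute at most $2^{-AL}n^C\le\frac1{12}$ to $M_g(x)$.

Next let $T\ge1$ and $\Omega=\{i:x_i>Trn^{-1/q}\}$, so that $|\Omega|\le n/T$. Fix $\tilde q$ with $q_0<\tilde q<\min\{q,2\}$, and put $\delta=\frac1{\tilde q}-\frac1q>0$. For $\lambda\ge1$, let $\tilde x$ equal $\lambda x$ on $\Omega$ and $x/\lambda$ off $\Omega$. By H\"older's inequality and Theorem~\ref{gmm},
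\[
\|\tilde x\|_{\tilde q}\le(\lambda T^{-\delta}+\lambda^{-1})\,n^\delta r\ll(\lambda T^{-\delta}+\lambda^{-1})\,K_n(p,\tilde q).
\]
Choose first $\lambda$ and then $T$ so that $\|\tilde x\|_{\tilde q}\le K_n(p,\tilde q)/12$. Since $g(0)=0$, we get $M_g(\tilde x)\le\frac1{12}$. If $\sum_{i\in\Omega}\alpha_i\ge|\alpha|/2$, then $x^\alpha\le\tilde x^\alpha$. So these monomials also contribute at most $\frac1{12}$.

Each remaining $\alpha$ satisfies
\[
|a_\alpha|x^\alpha\le\frac2{|\alpha|}\sum_{j\notin\Omega}x_j\,\alpha_j|a_\alpha|x^{\alpha-\mathbf e_j},
\]
where $\mathbf e_j$ is the $j$th unit vector. Here $x_j\le Trn^{-1/q}=TXn^{-1/q_0}$, and $\alpha_ja_\alpha=a_{\alpha-\mathbf e_j}(\partial_jg)$ when $\alpha_j\ge1$. Summing over $\alpha$ and using \eqref{mu} finishes the proof.
\end{proof}

In the next two subsections we prove that
\begin{equation}\label{goal}
\Sigma\ll n^{1/p}L^{-\theta}e^{\theta u}.
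\end{equation}
With Lemma~\ref{gradient}, this gives $M_g(x)\le\frac16+C(e^u/n)^\theta$, which is at most $\frac13$ if $u=L-C'$ with $C'$ large. Lemma~\ref{criteria}(b) then yields $K_n(p,q)\ge\kappa_p(L-C')^\theta n^{-\sigma}$. This is the lower bound in (III), and in (II) for finite $p$.

\subsection{The case $1<p<2$}

\begin{proof}[Proof of \eqref{goal} for $1<p<2$]
Here $q_0=1$ and $\theta=1/p'$. Fix $l\ge0$ with $l^2<AL$. Let $I_l$ be the set of integers in $[l^2,(l+1)^2)$, and put $\nu=\nu_l\ll L$. Draw $\nu$ independent indices with law $\mu$, and let $J$ be the set of indices drawn. With $\omega$ uniform on $\TT^n$ and independent of $J$, define
\[
w=\Big(\frac{1-1/L}{\nu}\Big)^{1/p}\mathbf 1_J\,\omega,\qquad\text{so that }\|w\|_p^p\le1-\frac1L.
\]

If $y$ vanishes on $J$ and $\|y\|_p^p<1/L$, then $\|w+y\|_p<1$. By Cauchy's estimate and duality, $\|(\partial_jg(w))_{j\notin J}\|_{p'}\le L^{1/p}$. For $j\in J$ we use $|\partial_jg(w)|\le(1-\|w\|_p)^{-1}\le2L$. Since $p'>2$,
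\[
\sum_{j=1}^n|\partial_jg(w)|^2\le n^{1-2/p'}L^{2/p}+4\nu L^2\ll n^{2/p-1}L^{2/p}.
\]
The random variables $w^\beta$ are orthogonal. Taking expectations and applying the Cauchy--Schwarz inequality in $j$, we obtain
\begin{equation}\label{parseval}
\sum_{j=1}^n\Big(\sum_\beta|a_\beta(\partial_jg)|^2\,\EE|w^\beta|^2\Big)^{1/2}\ll(nL)^{1/p}.
\end{equation}

Let $|\beta|=s\in I_l$, $S=\supp\beta$ and $d=|S|$. Consider the event that each element of $S$ is drawn exactly once. By \eqref{mu},
\[
\PP(S\subset J)\ge\frac{\nu!}{(\nu-d)!}\,\mu_S\,(1-d\|\mu\|_\infty)^{\nu-d}\ge\frac12\,\frac{\nu!}{(\nu-d)!}\,\mu_S.
\]
Since $\beta!\le\nu^{s-d}$, we also have
\[
\frac{\nu!}{(\nu-s)!}\,\beta!\,\mu^\beta\le\frac{\nu!}{(\nu-d)!}\,\mu_S\,(\nu^2\|\mu\|_\infty)^{s-d}\le\frac{\nu!}{(\nu-d)!}\,\mu_S.
\]
As $s\ll L$, these bounds and Lemma~\ref{symmetric}(b) give
\[
\EE|w^\beta|^2\gg\nu^{-2s/p}\,\PP(S\subset J)\gg s!\,E_s\,\beta!\,\mu^\beta.
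\]
Stirling's formula and $\log t\le2(\sqrt t-1)$ give $u^s/s!\ll(s+1)^{-1/2}\exp(u-(\sqrt s-\sqrt u)^2)$. By the multinomial theorem and \eqref{identity}, therefore,
\[
\sum_{|\beta|=s}\frac{X^{2s}\mu^{2\beta}}{\EE|w^\beta|^2}\ll\frac{X^{2s}}{s!^2E_s}\ll\frac{e^{2u/p'}}{\sqrt{s+1}}\,e^{-2(\sqrt s-\sqrt u)^2/p'}.
\]
The set $I_l$ has $2l+1$ elements, and $2(\sqrt s-\sqrt u)^2\ge(l-\sqrt u)^2-2$ for $s\in I_l$. So the sum of the last expression over $I_l$ is $\ll e^{2u/p'}e^{-(l-\sqrt u)^2/p'}$.

Now apply the Cauchy--Schwarz inequality and \eqref{parseval} to the terms of $\Sigma$ with $|\beta|\in I_l$, and sum over $l$. We get
\[
\Sigma\ll(nL)^{1/p}e^{u/p'}\sum_{l\ge0}\frac{e^{-(l-\sqrt u)^2/(2p')}}{1+l^2}\ll\frac{(nL)^{1/p}e^{u/p'}}u\ll n^{1/p}L^{-1/p'}e^{u/p'}.\qedhere
\]
\end{proof}

\subsection{The case $2\le p<\infty$}

Now $p'\le2$, and we must pass from the $L_{p'}$-norms of the partial derivatives to their $L_2$-norms. Hypercontractivity would cost a factor exponential in the degree, that is, a power of $n$. The next lemma avoids this loss. Write $\|R\|_{\gamma,k}=(\EE|R(G)|^k)^{1/k}$, with $G$ as in \eqref{BDformula}. The monomials are orthogonal for $\|\cdot\|_{\gamma,2}$, and $\|z^\beta\|_{\gamma,2}^2=\beta!$.

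\begin{lemma}\label{moments}
Let $B,k\ge1$. Let $N$ be a norm on $\CC^n$ with $\EE N(G)\le B$ and $N(z)\le e^{-L/B}\|z\|_2$. If a polynomial $R$ satisfies $|R(z)|\le(2+N(z))^{BL}$ on $\CC^n$, then
\[
\|R\|_{\gamma,2k}\le C(B,k)\big(\|R\|_{\gamma,2}+e^{-L}\big).
\]
\end{lemma}

\begin{proof}
Put $\delta=\|R\|_{\gamma,2}+e^{-L}$ and $\psi=\log(1+|R|^2/\delta^2)$. This function is nonnegative and plurisubharmonic, and
\[
\EE e^{\psi(G)}\le2,\qquad\psi\le C_1L\log(2+N),
\]
with $C_1=C_1(B)$. Fix a process $b$ as in \eqref{BDformula} with $\EE\int_0^1\|b_t\|_2^2\,dt=1$. Put
\[
U=\int_0^1b_t\,dt,\qquad h(\lambda)=\EE\psi(G+\lambda U)\quad(\lambda\in\CC),\qquad H(t)=\max_{|\lambda|\le t}h(\lambda).
\]
The function $h$ is continuous and subharmonic. By the three circles theorem, $H(t)$ is a convex function of $\log t$.

Formula \eqref{BDformula}, tested on $\lambda b$, gives $H(1)\le1+\log2<2$. Since $\EE\|U\|_2\le1$, Jensen's inequality gives
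\[
H(t)\le C_1L\log(2+B+e^{-L/B}t).
\]
For $1\le t\le e^{L/B}$, convexity now yields
\[
H(t)\le2+\frac{\log t}{L/B}\,H(e^{L/B})\le2+C_1B\log(3+B)\log t.
\]
For $t\ge e^{L/B}$ we have $L\le B\log t$, so $H(t)\le C_1B\log t\,\log(2+B+t)$. Hence $H(t)\le C_2(1+t)$ for all $t\ge0$, where $C_2$ depends only on $B$.

Every process in \eqref{BDformula} has the form $tb$ with $t\ge0$ and $b$ normalized as above. Applying that formula to $k\psi$, we conclude that
\[
\log\EE\big(1+|R(G)|^2/\delta^2\big)^k\le\sup_{t\ge0}\big(kC_2(1+t)-t^2\big).
\]
The right side is finite and depends only on $B$ and $k$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $2\le p<\infty$]
Here $\theta=\frac12$ and $X=\sqrt u$. Put $v=\mu^{1/p}$ and $\rho=1-1/L$, and define
\[
F_j(z)=(\partial_jg)(\rho vz)=\sum_\beta b_{j,\beta}z^\beta,\qquad R_j(z)=\sum_{|\beta|<AL}\frac{b_{j,\beta}}{\beta!}z^\beta.
\]

\emph{Step 1: the tangential gradient.} For $\omega\in\TT^n$ put $w=v\omega$, a unit vector of $\ell_p^n$. The functional $\phi(\zeta)=\sum_i\mu_i\zeta_i/w_i$ has norm $1$, and $\phi(w)=1$. For complex $a,b$, Taylor's formula gives
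\[
|a+b|^p\le|a|^p+p|a|^{p-2}\operatorname{Re}(\bar ab)+C(|a|^{p-2}|b|^2+|b|^p).
\]
With H\"older's inequality, this shows that $\|w+y\|_p^p\le1+2C\|y\|_p^2$ whenever $\phi(y)=0$ and $\|y\|_p\le1$. So $\|\rho(w+y)\|_p<1$ for $y\in\ker\phi$ with $\|y\|_p\le c/\sqrt L$. By Cauchy's estimate, $|\langle\nabla g(\rho w),y\rangle|\ll\sqrt L\,\|y\|_p$ on $\ker\phi$.

Take $y=\zeta-\phi(\zeta)w$, with $\zeta$ arbitrary. Then $\|y\|_p\le2\|\zeta\|_p$ and $\langle\nabla g(\rho w),y\rangle=\sum_j\zeta_jQ_j(\omega)$, where
\[
Q_j(\omega)=\partial_jg(\rho w)-\frac{\mu_j}{w_j}\langle\nabla g(\rho w),w\rangle=\sum_\alpha(\alpha_j-\mu_j|\alpha|)\,a_\alpha(g)(\rho w)^{\alpha-\mathbf e_j}.
\]
Thus $\|(Q_j(\omega))_j\|_{p'}\ll\sqrt L$ for every $\omega$. By integration and H\"older's inequality,
\begin{equation}\label{tangential}
\sum_{j=1}^n\|Q_j\|_{L_{p'}(\TT^n)}\ll n^{1/p}\sqrt L.
\end{equation}

\emph{Step 2: Lemma~\ref{moments} applies to $R_j$.} Put $N(z)=3\|vz\|_p$. Then $\EE N(G)\ll1$ and $N(z)\le3\|\mu\|_\infty^{1/p}\|z\|_2$. By Cauchy's estimate, $|F_j|\le L$ on $\{N\le3\}$. The kernel
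\[
1+2\sum_{l\ge1}\frac{\cos l\varphi}{3^l\,l!}\ge3-2e^{1/3}>0
\]
is a probability density on the circle. Convolving $F_j$ with it in each variable, we see that $\sum_\beta b_{j,\beta}z^\beta/\beta!$ is bounded by $L$ on $\{N\le1\}$. Its $s$-homogeneous part is then bounded by $LN(z)^s$, and so
\[
|R_j|\le L(1+N)^{AL}\le(2+N)^{(A+1)L}.
\]
In view of \eqref{mu}, the hypotheses of Lemma~\ref{moments} hold with some $B=B(p,q)$.

\emph{Step 3: duality.} For $\beta\ge0$ with $|\beta|<AL$, the Fourier coefficient of $Q_j$ at $\beta$ is
\[
\Big(1-\mu_j\frac{|\beta|+1}{\beta_j+1}\Big)b_{j,\beta}.
\]
The factor in parentheses is at least $\frac12$. Hence, with $k=\lceil p/2\rceil$,
\[
\frac12\|R_j\|_{\gamma,2}^2=\frac12\sum_{|\beta|<AL}\frac{|b_{j,\beta}|^2}{\beta!}\le\int_{\TT^n}Q_j\overline{R_j}\le\|Q_j\|_{L_{p'}(\TT^n)}\|R_j\|_{L_{2k}(\TT^n)}.
\]
Expanding $R_j^k$ in monomials shows that $\|R_j\|_{L_{2k}(\TT^n)}\le\|R_j\|_{\gamma,2k}$. If $\|R_j\|_{\gamma,2}\ge1/n$, Lemma~\ref{moments} therefore gives $\|R_j\|_{\gamma,2}\ll\|Q_j\|_{L_{p'}(\TT^n)}$. By \eqref{tangential},
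\begin{equation}\label{sumR}
\sum_{j=1}^n\|R_j\|_{\gamma,2}\ll1+n^{1/p}\sqrt L\ll n^{1/p}\sqrt L.
\end{equation}

\emph{Step 4: summation.} For $s<AL$ we have
\begin{equation}\label{collisions}
s!\sum_{|\beta|=s}\beta!\,\mu^\beta\le(1+s^3\|\mu\|_\infty)^s\le2.
\end{equation}
Indeed, the left side is the mean of $\beta!^2$, where $\beta$ records the multiplicities in $s$ independent draws from $\mu$. Given the earlier draws, a draw repeats one of them with probability at most $s\|\mu\|_\infty$. A repetition multiplies $\beta!^2$ by at most $s^2$, and any other draw leaves it unchanged.

Finally, $|a_\beta(\partial_jg)|\,\mu^{\beta/q_0}=\rho^{-|\beta|}|b_{j,\beta}|\,\mu^{\beta/2}$ and $\rho^{-AL}\ll1$. The Cauchy--Schwarz inequality, \eqref{collisions} and \eqref{sumR} give
\[
\Sigma\ll\sum_{j=1}^n\|R_j\|_{\gamma,2}\Big(\sum_{s\ge0}\frac{u^s}{(s+1)^2s!}\Big)^{1/2}\ll n^{1/p}\sqrt L\,\frac{e^{u/2}}u\ll n^{1/p}L^{-1/2}e^{u/2}.\qedhere
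\]
\end{proof}

\subsection{The case $p=\infty$ and the uniform estimate}

Constants in this subsection are absolute. Let $p=\infty$, $\sigma=\frac12-\frac1q\in(0,\frac12]$ and $0<\varepsilon<1$. Put
\[
r=(1-\varepsilon)\min\{\tfrac13,\sqrt L\,n^{-\sigma}\},\qquad\lambda_m=\chi_m(\infty,q)\,r^m.
\]

\begin{lemma}\label{polydisk}
With $\tau=\min\{\sigma,\frac1{2m}\}$, we have
\begin{equation}\label{low}
\lambda_m\le D_m^{2m\tau}(rn^{\sigma-\tau})^m.
\end{equation}
If $m>\frac1{2\sigma}$, then also
\begin{equation}\label{high}
\lambda_m\le Cm^CD_m\,e^{-m(1-\eta)/4},\qquad\text{where }\eta=(1-\varepsilon)^2\,\frac Lm\,e^{1-L/m}\le1-\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be $m$-homogeneous with $\|P\|_{(\infty)}\le1$, and let $\|x\|_q\le r$. Put $\frac1s=\frac12-\tau$. The coefficients of $P$ have $\ell_2$-norm at most $1$ and $\ell_{\frac{2m}{m+1}}$-norm at most $D_m$. So their $\ell_{s'}$-norm is at most $D_m^{2m\tau}$, and
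\[
M_P(x)\le D_m^{2m\tau}\big\|(x^\alpha)_{|\alpha|=m}\big\|_s\le D_m^{2m\tau}\|x\|_s^m.
\]
Since $\|x\|_s\le rn^{\sigma-\tau}$, this proves \eqref{low}.

Let $m>\frac1{2\sigma}$. Then $m\ge2$ and $s=\frac{2m}{m-1}\in(2,4]$. We have $\|x\|_s^2\le(1-\varepsilon)^2Le^{-L/m}=\eta m/e$, and so
\[
e\|x\|_s^s\le\eta m\cdot m^{1/(m-1)}\le\eta m+C\log m.
\]
Moreover $ex_i^s\le e/9<\frac12$ and $\|x\|_4\le\max\{\frac13,\sqrt L\,n^{-1/4}\}\le1$. As $-\log(1-t)\le t+t^2$ on $[0,\frac12]$,
\[
\sum_{|\alpha|=m}x^{s\alpha}\le e^{-m}\prod_i(1-ex_i^s)^{-1}\le\exp\big(-m(1-\eta)+C\log m+e^2\big).
\]
Taking $s$th roots gives \eqref{high}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{uniform}]
The case $\sigma\le0$ is part (I). If $q>p$, then $K_n(p,q)\ge n^{\frac1q-\frac1p}K_n(p,p)$, and the claim follows from the case $q=p$. So let $0<\sigma\le\frac12$, and fix $\varepsilon$. By \eqref{transfer} and Lemma~\ref{criteria}(a), it suffices to show that $\sum_m\sup_\sigma\lambda_m\le\frac12$ for large $n$.

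Fix $m$, and let $n$ be large in terms of $m$. If $\sigma\le L^{-1/2}$, then $\tau=\sigma$, and \eqref{low} gives $\lambda_m\le D_m^{2m/\sqrt L}(\frac{1-\varepsilon}3)^m$. Otherwise $\tau\ge L^{-1/2}$, and it gives $\lambda_m\le D_m(\sqrt L\,e^{-\sqrt L})^m$. Thus
\[
\limsup_{n\to\infty}\ \sup_\sigma\lambda_m\le\Big(\frac{1-\varepsilon}3\Big)^m.
\]
On the other hand, Lemma~\ref{polydisk} gives $\lambda_m\le D_m(3^{-m}+Cm^Ce^{-\varepsilon m/4})$ for all $m$, independently of $n$ and $\sigma$. This is summable because $D_m^{1/m}\to1$. By dominated convergence,
\[
\limsup_{n\to\infty}\sum_{m\ge1}\sup_\sigma\lambda_m\le\sum_{m\ge1}\Big(\frac{1-\varepsilon}3\Big)^m<\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}\,(II) for $p=\infty$]
Now $\sigma>0$ is fixed. Take $\varepsilon=C_0\log L/L$, and use $D_m\le Cm^C$. By \eqref{low}, $\lambda_m\to0$ for each fixed $m$. For $\frac1{2\sigma}<m\le L/2$ we have $\eta\le2/e$, so \eqref{high} and dominated convergence give $\sum_{m\le L/2}\lambda_m\to0$. Again by \eqref{high}, for an absolute $C_1$,
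\[
\sum_{m>L/2}\lambda_m\ll e^{-\varepsilon L/16}\sum_{m\ge1}m^{C_1}e^{-\varepsilon m/8}\ll L^{-C_0/16}\varepsilon^{-C_1-1}.
\]
This tends to $0$ if $C_0>16(C_1+1)$. Lemma~\ref{criteria}(a) yields
\[
n^{2\sigma}K_n(\infty,q)^2\ge(1-\varepsilon)^2L\ge L-2C_0\log L
\]
for large $n$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
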